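\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}[lem]{Claim}
\newtheorem{ques}[lem]{Question}
\newtheorem{algo}{Algorithm}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The critical time of constrained-degree percolation:\\ expansion to all orders and monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tc^\kappa(d)$ be the critical time of constrained-degree percolation on $\bbZ^d$ with constraint $\kappa$. Hartarsky and de Lima proved that $\tc^\kappa(d)\le 1.7/d$ for $\kappa\ge10$ and $d>\kappa/2$. We show that $\tc^\kappa(d)$ has an asymptotic expansion to all orders in $1/d$, uniformly over all $\kappa\ge3$, and that it lies within $O(d^{-3})$ of the critical time of the $2d$-regular tree. We also replace $1.7$ by $0.7$ in the entire range above. Finally, we prove that in high dimensions the critical time is monotone in both $\kappa$ and $d$. For $\kappa\ge60$, monotonicity in $\kappa$ holds in every dimension.
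\end{abstract}

\section{Introduction}
\subsection{Model}
Fix a transitive graph $G$ with a root $0$ and an integer $\kappa\ge1$. The edges carry independent \emph{clocks} $U_e$, uniform on $[0,1]$, and are initially closed. At time $U_e$ the edge $e$ opens for good, unless one of its endpoints already has $\kappa$ open edges, in which case $e$ stays closed forever. Let $\theta^{G,\kappa}(t)$ be the probability that the open cluster of $0$ is infinite at time $t$, and set
\[\tc^{G,\kappa}=\inf\{t\in[0,1]:\theta^{G,\kappa}(t)>0\},\]
where $\inf\varnothing=\infty$. For the nearest-neighbour lattice $\bbL^d$ on $\bbZ^d$ we write $\theta^\kappa(t)$ and $\tc^\kappa(d)$. We allow $\kappa\ge2d$, which gives Bernoulli percolation. Counting paths shows that $\tc^\kappa(d)\ge1/(2d-1)$.

\subsection{Related works}
De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro \cite{LSSST} showed that $\tc^3(2)<1$ and that there is never percolation for $\kappa=2$. Our starting point is the paper of Hartarsky and de Lima \cite{HL}. Its main theorem is
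\begin{equation}\label{eq:HL}
\tc^\kappa(d)\le1.7/d\qquad\text{for }\kappa\ge10,\ d>\kappa/2,
\end{equation}
together with the same bound for finitely many pairs with $\kappa\in\{7,8,9\}$. It also shows that $2d\,\tc^\kappa(d)\to1$ when both parameters diverge. The authors ask whether $d\,\tc^\kappa(d)$ converges for fixed $\kappa\ge3$ and whether $\tc^\kappa(d)$ is non-increasing in $d$. They conjecture that it is non-increasing in $\kappa$, in agreement with the simulations of \cite{AAL}.

Later work on the lattice includes uniqueness of the infinite cluster \cite{APSST} and sharpness of the phase transition \cite{HS}. R\'ath, Sz\H oke and Warnke \cite{RSW} identified the local limit of the process on graphs of large degree as the process on a Poisson tree, and gave a spectral characterisation of the critical time of this limit.

For Bernoulli percolation, the expansion
\begin{equation}\label{eq:pc}
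p_{\mathrm c}(d)=\frac1{2d}+\frac1{(2d)^2}+\frac{7}{2(2d)^3}+O(d^{-4})
\end{equation}
was proved by Hara and Slade \cite{HaS}, and the existence of an expansion to all orders by van der Hofstad and Slade \cite{HoS}. These proofs rest on the lace expansion and the BK inequality. We use neither.

\subsection{Results}
Let $P_\lambda$ be the distribution function of the Poisson law of mean $\lambda$. Define $\Lambda_\kappa$ and $Q_\kappa$ by
\[\Lambda_\kappa(0)=0,\qquad\Lambda_\kappa'(u)=P_{\Lambda_\kappa(u)}(\kappa-1),\qquad Q_\kappa(u)=P_{\Lambda_\kappa(u)}(\kappa-2).\]
Let $\rho_\kappa(s)$ be the largest eigenvalue of the operator on $L^2[0,s]$ with kernel $Q_\kappa(\max(u,v))$. We check in Appendix~\ref{app} that for $\kappa\ge3$ the equation $\rho_\kappa(s)=1$ has a unique solution $\lambda_\kappa\in[1/2,3/2]$, and that
\begin{equation}\label{eq:lambda}
1<\lambda_{\kappa+1}<\lambda_\kappa<1.4.
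\end{equation}
Our main result covers every constraint for which percolation is possible.

\begin{thm}\label{th:expansion}
There are numbers $a_j(\kappa)$, bounded in $\kappa$ for each $j\ge1$, with $a_1(\kappa)=\lambda_\kappa$, such that the following holds. For every $N\ge1$ there is $C_N$ such that for all $\kappa\ge3$ and $d\ge C_N$,
\[\Bigg|\tc^\kappa(d)-\sum_{j=1}^N\frac{a_j(\kappa)}{(2d)^j}\Bigg|\le\frac{C_N}{d^{N+1}}.\]
Moreover, if $\bbT_{2d}$ is the $2d$-regular tree, then uniformly in $\kappa\ge3$,
\begin{equation}\label{eq:tree}
\tc^\kappa(d)=\tc^{\bbT_{2d},\kappa}+O(d^{-3}).
\end{equation}
\end{thm}

By \eqref{eq:pc}, the uniform error in \eqref{eq:tree} cannot be reduced. By \eqref{eq:lambda}, we have $\tc^\kappa(d)\le0.7/d$ for all $\kappa\ge3$ once $d$ is large. A different argument gives this bound for all the parameters in \eqref{eq:HL}.

\begin{thm}\label{th:explicit}
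If $\kappa\ge10$ and $d\ge6$, then $\tc^\kappa(d)\le0.7/d$.
\end{thm}

The last theorem settles both monotonicity problems of \cite{HL} in high dimensions.

\begin{thm}\label{th:monotone}
There is $d_0$ such that for all $d\ge d_0$ and $\kappa\ge3$,
\[\tc^{\kappa+1}(d)\le\tc^\kappa(d)\qquad\text{and}\qquad\tc^\kappa(d+1)<\tc^\kappa(d).\]
For $\kappa\ge60$ the first inequality holds for every $d$.
\end{thm}

\subsection{Ideas of the proofs}\label{subsec:ideas}
Throughout, $D=2d$ and $t=s/D$. As in \cite{HL}, an edge is \emph{feasible} if $U_e\le t$. A vertex is \emph{light} if it has at most $\kappa$ feasible edges, and \emph{heavy} otherwise. A \emph{heavy component} is a maximal set of heavy vertices connected by feasible edges. Light vertices never block an edge. Hence a feasible edge between light vertices is open at time $t$, and the states of the feasible edges meeting a heavy component depend only on the order of their clocks.

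\subsubsection{The expansion}
We cut the cluster at long unbranched stretches whose edges all use different axes. Returning across such a stretch costs an arbitrarily large power of $1/d$, so the pieces form a Galton--Watson process up to an error of any prescribed order. The pieces are small, and their mean offspring can be expanded by sorting them according to the number of axes they use, a device going back to Fisher and Gaunt \cite{FG}. If the mean is slightly below $1$, a Simon--Lieb type inequality excludes percolation (see \cite{SS} for another such inequality for this model). If it is slightly above $1$, we build an infinite cluster by a block construction in the spirit of Penrose \cite{Pen}.

\subsubsection{The explicit bound}
We look for an infinite path of light vertices, as in \cite{HL}, but do not project to the plane. Instead, we put masses on the active vertices of an exploration. They are chosen so that the mass which a random walk would carry to infinity, avoiding the explored set, is a martingale. We then bound this martingale in $L^2$. The idea is related to Griffeath's bound for the contact process \cite{Gri} and to exploration martingales for the Gaussian free field \cite{DW}.

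\subsubsection{Monotonicity}
Theorem~\ref{th:expansion} handles the dependence on $d$, and any bounded range of $\kappa$. For large $\kappa$ we raise the constraints one vertex at a time. This can destroy a connection only if two heavy vertices are joined by a feasible edge, whereas one heavy vertex suffices to create a connection. A modification argument in the style of \cite{AG,HS} shows that the second effect dominates.

\section{High dimensions---proof of Theorem~\ref{th:expansion}}
In this section $s\in[1/2,3/2]$, $\kappa\ge3$, and $L=4r$ for an integer $r\ge2$. The constants $c,C>0$ may depend on $L$ and on other fixed exponents, but never on $d$, $s$ or $\kappa$. The dimension is always large enough in terms of these constants. We write $\|\cdot\|$ for the $\ell^1$ norm.

\subsection{Seeds and bushes}
To \emph{explore} a vertex is to reveal, one at a time, which of its edges are feasible. A vertex is \emph{discovered} if it is the root or an endpoint of a revealed feasible edge. The edges by which vertices are first discovered form the \emph{discovery tree}.

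Between the rounds of the algorithm below, the states of all edges inside the explored set $X$ are known. Let $W$ be the open cluster of the root inside $X$. A \emph{bud} is a feasible edge from $W$ to an unexplored vertex, which is called its \emph{tip}.

\begin{algo}\label{algo:bush}
Repeat the following round as long as there is an unfrozen bud.
\begin{enumerate}[label=Step \arabic*,leftmargin=*]
\item Choose an unfrozen bud uniformly and explore its tip $z$. If $z$ is heavy, explore its heavy component and all vertices joined to it by a feasible edge, and reveal the order of the clocks of the feasible edges meeting that component. Call the round \emph{bare} if $z$ has exactly two feasible edges and the second one leads to a newly discovered vertex.
\item Suppose that this round ends a chain of $L$ bare rounds, each treating the bud created by the previous one in the chain. Let $x_0,\dots,x_{L-1}$ be the vertices they explored and $x_L$ the new tip. If the path $(x_0,\dots,x_L)$ uses $L$ different axes, call it a \emph{seed} and freeze the bud $x_{L-1}x_L$.
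\end{enumerate}
\end{algo}

The outcome of the algorithm is a \emph{bush}. The \emph{initial bush} starts with a round in which $z=0$. We \emph{grow} a seed by unfreezing its bud and running the algorithm again, counting only the new rounds in Step 2. If we keep growing seeds until no bud remains, then $W$ is the cluster of $0$. Note that the explored endpoint of a bud is light, and that nothing is known about its clock except feasibility.

The \emph{reference bush} is grown from a path $(x_0,\dots,x_L)$ using $L$ different axes, given only that its edges are feasible and that $x_0,\dots,x_{L-1}$ have no other feasible edges. All such paths are equivalent under lattice symmetries. Let $S$ be the number of vertices of this bush, including the path, and let $\xi$ be the number of new seeds. Set
\[m(s,d)=\bbE\big[\xi\,\ind_{S\le d^{1/3}}\big].\]

We can also run the algorithm, ignoring the condition on axes, on the \emph{Poisson tree}. There each vertex has a Poisson$(s)$ number of children, all edges are feasible and the clocks are uniform on $[0,s]$. The next lemma is proved in Appendix~\ref{app}.

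\begin{lem}\label{lem:poisson}
There is an interval $I=[\lambda_\kappa-c,\lambda_\kappa+c]$ such that, for $s\in I$, the numbers of vertices in a round and in a bush of the Poisson tree have tails at most $Ce^{-ck}$. The mean number $m_0(s)$ of seeds in a bush satisfies $m_0(\lambda_\kappa)=1$ and $m_0'\ge c$ on $I$.
\end{lem}

From now on $s\in I$. We will prove two propositions.

\begin{prop}\label{prop:mean}
There are smooth functions $m_j$ on $I$, each derivative of which is bounded uniformly in $\kappa$, with $m_0$ as above, such that for every $K$,
\[m(s,d)=\sum_{j=0}^Km_j(s)D^{-j}+O(d^{-K-1}).\]
\end{prop}

\begin{prop}\label{prop:criterion}
Fix an integer $K\ge1$ and let $r$ be large enough depending on $K$.
\begin{enumerate}[label=(\roman*)]
\item If $m(s,d)\le1-d^{-K}$, then $\theta^\kappa(s/D)=0$.
\item If $m(s,d)\ge1+d^{-K}$, then $\theta^\kappa(s/D)>0$.
\end{enumerate}
\end{prop}

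These imply the expansion in Theorem~\ref{th:expansion}. Indeed, take $K=N+1$. By the implicit function theorem, the equation $\sum_{j\le K}m_j(s)z^j=1$ has a solution $\hat s(z)$ for $|z|\le c$, with $\hat s(0)=\lambda_\kappa$ and derivatives bounded uniformly in $\kappa$. At $s=\hat s(1/D)\pm d^{-N}$ we have $\pm(m(s,d)-1)\ge d^{-K}$. Hence
\begin{equation}\label{eq:root}
|D\,\tc^\kappa(d)-\hat s(1/D)|\le d^{-N},
\end{equation}
and it remains to apply Taylor's formula to $\hat s$. The coefficients do not depend on $N$ or $r$, since asymptotic expansions are unique. We prove \eqref{eq:tree} at the end of the next subsection.

\subsection{The mean number of seeds}
\begin{lem}\label{lem:tail}
For every $A$ we have $\bbP(S>d^{1/3})=O(d^{-A})$. The same holds for the initial bush.
\end{lem}
\begin{proof}
Stop when more than $M=d^{1/3}$ vertices are discovered. Call a newly revealed feasible edge a \emph{defect} if it leads to a vertex already discovered, or if it is parallel to one of the $L$ edges preceding it in the discovery tree. At most $CM^2$ of the examined edges could be defects. So the probability of at least $J$ defects is at most $(CM^2t)^J=O(d^{-J/3})$.

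Consider the start of the exploration or the moment of a defect, and suppose that $k$ vertices are discovered, where $k\log^2d\le M$. Until the next defect, the new vertices form trees hanging from these $k$ vertices. In these trees any chain of $L$ bare rounds produces a seed. Each tree is therefore contained in the following enlargement: perform a round at each new child of its root, and then grow a bush from every feasible edge leaving these rounds, whether or not it is a bud. With Poisson offspring, the size of the enlargement has an exponential tail by Lemma~\ref{lem:poisson}. So $k$ independent enlargements reach total size $k\log^2d$ with probability at most $e^{-c\log^2d}$.

On the lattice, a vertex gets exactly $j\le M$ new children and no defect with conditional probability at most
\[\binom Djt^j(1-t)^{D-CM}\le e^{CM/d}\,e^{-s}\frac{s^j}{j!}.\]
For the first and last vertices, which may be only partly explored, the factor $e^{CM/d}$ is replaced by $e^s$. As $M^2\le d$, each history without defects is at most $C$ times likelier than with Poisson offspring. So the number of discovered vertices reaches $k\log^2d$ before the next defect with probability at most $Ce^{-c\log^2d}$.

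Since $(L+1)\log^{2J}d<M$, we conclude by taking $J\ge3A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Place $x_0$ at the origin. A \emph{shape} is a complete record of the rounds of a finite reference bush, taken up to signed permutations of the $d-L$ axes not used by its initial path. Consider a shape with $S=k$, having $n$ newly explored vertices, $a$ new feasible edges and $q$ new axes. Each record of this shape has probability $\alpha t^a(1-t)^{Dn-b}$, where $a,b\le k^2$. The factor $\alpha$ accounts for the uniform choices and the orders of clocks, and none of $\alpha,a,b$ depends on $d$ or $s$. The number of records is a constant multiple of $\prod_{i<q}(D-2L-2i)$.

Put $j=a-q$, which is nonnegative. The probability of the shape is then $w(s)D^{-j}F(s,1/D)$, where $w(s)$ is a nonnegative multiple of $s^ae^{-sn}$ and
\[F(s,z)=e^{sn}(1-sz)^{n/z-b}\prod_{i=0}^{q-1}\big(1-2(L+i)z\big).\]
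For complex $|s|\le2$ and $|z|\le c/k^2$, this function is analytic and $|F-1|\le1/2$. Define
\[f_k(s,z)=\sum_{\text{shapes with }S=k}\xi\,w(s)z^jF(s,z),\qquad\text{so that}\qquad m(s,d)=\sum_{k\le d^{1/3}}f_k(s,1/D).\]

We bound $f_k$ by applying Lemma~\ref{lem:tail} in the auxiliary dimension $d_k=\lceil\max(C,k^{5/2})\rceil$. All shapes of size $k$ fit in this dimension, and $k>d_k^{1/3}$ for large $k$. Thus, for $s\in I$ and every $A$,
\[\sum_{\text{shapes with }S=k}w(s)(2d_k)^{-j}\le2\,\bbP_{d_k}(S=k)=O(k^{-A}).\]
Moving $s$ by at most $k^{-2}$ in the complex plane changes $|w(s)|$ by a bounded factor, and $\xi\le k$. Hence $f_k=O(k^{-A})$ for every $A$, whenever $|z|\le1/(2d_k)$ and $s$ is within $k^{-2}$ of $I$. By Cauchy's estimates, each partial derivative of $f_k$ decays faster than any power of $k$, uniformly on $I\times[0,1/(4d_k)]$.

If $k\le d^{1/3}$, then $1/D\le1/(4d_k)$. Taylor's formula in $z$ now gives the proposition with $m_j(s)=\sum_k\partial_z^jf_k(s,0)/j!$. For fixed $k$, defects disappear as $d\to\infty$. So $f_k(s,0)$ equals $\bbE[\xi\ind_{S=k}]$ on the Poisson tree, which identifies $m_0$.
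\end{proof}

\begin{proof}[Proof of \eqref{eq:tree}]
View $\bbT_{2d}$ as the universal cover of $\bbL^d$, so that its edges have directions. The last two proofs apply to it unchanged. The bushes of seeds are now exactly i.i.d. Their size has an exponential tail, as the branching process in the proof of Lemma~\ref{lem:poisson} stays subcritical when its mean changes by $o(1)$. So the truncation in $m$ is negligible, and \eqref{eq:root} holds for the tree with its own functions $m_j$.

Fix $k$. The reference bushes on the tree and on the lattice can be coupled to agree until two discovered vertices of the tree project to the same point. A nontrivial closed non-backtracking walk in $\bbL^d$ uses at least two axes, each at least twice. A disagreement among the first $k+1$ vertices thus requires two new edges that are each parallel to some earlier edge. This has probability $O_k(d^{-2})$. Hence $f_k(s,0)$ and $\partial_zf_k(s,0)$ are the same for both graphs. So are $m_0$ and $m_1$, and therefore $\hat s(0)$ and $\hat s'(0)$.
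\end{proof}

\subsection{Bushes rarely meet}
A \emph{run} is a continuation of the exploration from some moment on. Vertices discovered before that moment are \emph{old}. Let $o(x)$ be the nearest old ancestor of $x$ in the discovery tree, with $o(x)=x$ if $x$ is old. Let $\ell(x,y)$ be the number of new edges on the tree path from $x$ to $y$, and put
\[\Delta(x,y)=\ell(x,y)+\|o(x)-o(y)\|.\]
Two discovered vertices form a \emph{shortcut} if
\[\|x-y\|\le2r\qquad\text{and}\qquad\Delta(x,y)\ge\|x-y\|+r-1.\]

\begin{lem}\label{lem:shortcut}
Suppose that a run discovers at most $M$ vertices, and that at most $M$ old vertices lie within distance $2r$ of the region it can reach. Given the past, it creates a shortcut with probability at most $CM^3d^{-(r-1)/2}$.
\end{lem}
\begin{proof}
Let $x,y$ be a shortcut and $h=\min(\ell(x,y),3r)$. The $h$ most recent edges of the tree path between them form a path from some $x'$ to $x$ and a path from some $y'$ to $y$. One of these may be empty. For either value of $h$,
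\[h+\|x'-y'\|\ge\|x-y\|+r-1.\]
Follow one path and then the other. The distance between the two endpoints stays at most $5r$, and it decreases in at least $(r-1)/2$ steps. Each decreasing step can be taken in at most $5r$ ways. Given $x',y',h$, there are thus at most $CD^{h-(r-1)/2}$ possible pairs of paths.

All $h$ edges are unrevealed at the time of the last discovery before them, or at the start of the run. Given the history at such a time, a fixed pair is feasible with probability $t^h$. Sum over the at most $M+1$ times, the at most $4M^2$ pairs $x',y'$, and $h$.
\end{proof}

Call a family of frozen seeds \emph{isolated} if their tips are unexplored and at mutual distance at least $2r$, and each tip is at distance at least $r$ from all discovered vertices not on its seed.

\begin{lem}\label{lem:coupling}
Consider a run which starts from the origin, or which grows some seeds of an isolated family and their descendants. Until the first shortcut, the bushes of its seeds can be coupled to coincide with independent reference bushes.
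\end{lem}
\begin{proof}
Let $x$ be the tip of a seed $\sigma$ or a vertex discovered by growing $\sigma$. Let $y$ be a discovered vertex outside $\sigma$ and its bush. If $\sigma$ was created during the run, the tree path from $x$ to $y$ contains $\sigma$, so $\Delta(x,y)\ge L$. Otherwise $\Delta(x,y)\ge r$ by isolation. In the absence of shortcuts, $\|x-y\|\ge2$. Thus the only previously revealed edges that the bush encounters are those at $\sigma$, and these are as in the reference bush. After the first shortcut, complete the reference bushes with independent randomness.
\end{proof}

\subsection{The subcritical side}
Let $\Gamma(y)$ be the set of vertices reachable from $y$ along feasible edges with decreasing clocks, including $y$. By induction on the clocks, changing the clocks of edges disjoint from $\Gamma(y)$ does not affect the states of the edges at $y$. A decreasing path first uses clocks in $(t/2,t]$ and then clocks in $[0,t/2]$. Each of the two stages is dominated by a binomial branching process of mean at most $0.8$. Hence
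\begin{equation}\label{eq:cone}
\bbP(|\Gamma(y)|>k)\le Ce^{-ck}.
\end{equation}
This way of localising the process is standard \cite{SSS,APSST,RSW}.

\begin{lem}\label{lem:finite}
Fix $A$ and let $M\le d^A$ be a positive integer. Suppose that the exploration of the cluster of $0$ discovers more than $M$ vertices with probability at most $d^{-5}/M$. Then $\theta^\kappa(t)=0$.
\end{lem}
\begin{proof}
Let $\theta_n$ be the probability of an open path from $0$ to distance $n$, and let $R=d^3$. Stop the exploration if it finds an $(M+1)$-th vertex, and call this event $E$. Let $Z$ consist of the first $M$ discovered vertices, or all of them if $E$ fails. Let $\bar Z$ be $Z$ together with its lattice neighbours, so $|\bar Z|\le3dM$. Resample the clocks of all edges meeting $Z$. The resulting family $U'$ is i.i.d.\ uniform and independent of the stopped exploration. Write $\Gamma'$ for the corresponding sets.

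Suppose that an open path joins $0$ to distance $n+M+R$. Then $E$ occurs. Let $y$ be the last vertex of the path for which $\Gamma'(y)$ meets $\bar Z$. The rest of the path is also open for $U'$. So either $|\Gamma'(y)|>R$, or $y$ is joined to distance $n$ from itself by a path open for $U'$. Sum over $y$ and over the point of $\bar Z$ contained in $\Gamma'(y)$. Independence, translation invariance and \eqref{eq:cone} give
\[\theta_{n+M+R}\le3dM\,\bbP(E)\Big(R\theta_n+\bbE\big[|\Gamma(0)|\ind_{|\Gamma(0)|>R}\big]\Big)\le\frac{\theta_n}2+e^{-cd^3}.\]
Therefore $\theta_n\le2^{1-d^2}$ for $n=d^2(M+R)$.

For this $n$, let $E_x$ be the event that $x$ has an open path to distance $n$ from itself, or that $|\Gamma(y)|>n$ for some $y$ within distance $n$ of $x$. This event depends only on the clocks within distance $2n+1$ of $x$, and $\bbP(E_x)\le2^{2-d^2}$. Given an infinite open path from $y_0=0$, let $y_{i+1}$ be the vertex following its last visit to the ball of radius $5n$ around $y_i$. These vertices are more than $5n$ apart, consecutive ones are at distance $5n+1$, and all the events $E_{y_i}$ occur. Hence $\theta^\kappa(t)\le((11n)^d2^{2-d^2})^k$ for every $k$. This tends to $0$ as $k\to\infty$, because $n$ is polynomial in $d$.
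\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}(i)]
Let $n=d^{2K+1}$ and $M=d^{2K+2}$. Consider the initial bush and $n$ independent reference bushes. By Lemma~\ref{lem:tail}, all have size at most $d^{1/3}$, except with superpolynomially small probability. By Hoeffding's inequality, the probability that they are this small and yet contain more than $n$ new seeds is at most $\exp(-cd^{1/3})$. By Lemmas~\ref{lem:shortcut} and~\ref{lem:coupling}, the actual exploration therefore discovers more than $M$ vertices with probability at most $CM^3d^{-(r-1)/2}$. For $r$ large depending on $K$, Lemma~\ref{lem:finite} applies.
\end{proof}

\subsection{The supercritical side}
We now assume that $m=m(s,d)\ge1+d^{-K}$. A quantity is \emph{polynomial} if it is at most $d^A$ for large $d$, where $A$ depends on $K$ but not on $r$.

Consider the branching process of seeds generated by independent reference bushes, in which a bush with $S>d^{1/3}$ has no offspring. The \emph{position} of a seed is the point of $\bbZ^2$ given by the first two coordinates of its tip. A seed is \emph{vertical} if it uses neither of the first two axes.

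\begin{claim}\label{claim:move}
There is $n$, with $n$ and $m^n$ polynomial, such that for each unit vector $e$ of $\bbZ^2$ a vertical seed has on average at least $2$ vertical descendants in generation $n$ displaced by $e$.
\end{claim}
\begin{proof}
A bush may consist of just $L$ bare rounds. In this way any seed has, with probability at least $c$, a vertical child at the same position. Likewise, a vertical seed has a child displaced by $e$ with probability at least $c/d$.

Let $k$ be minimal with $m^k\ge d^{2K+5}$. Then $k\le d^{K+1/3}$ and $m^k\le d^{2K+6}$. After $k$ generations there are at most $(2kd^{1/3}+1)^2\le d^{2K+2}$ possible displacements. So some displacement $z$ is achieved by at least $d^3$ descendants on average. For a vertical ancestor, the same holds for $-z$ by symmetry. Now move by $z$, by $-z$ and by $e$, passing to a vertical child after each move. This takes $n=2k+4$ generations and gives a mean of at least $cd^5$.
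\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}(ii)]
The size of generation $n$ has second moment at most $(1+nd^{2/3})m^{2n}$, which is polynomial. By Claim~\ref{claim:move} and the inequalities of Chebyshev and Markov, there are polynomial $N$ and $M$ with the following property. Start the branching process from $N$ vertical seeds at one position. With probability $1-o(1)$, the first $n$ generations involve fewer than $M$ vertices, and generation $n$ has at least $N$ vertical seeds at each of the four neighbouring positions.

A \emph{stock} at $a\in\bbZ^2$ is a set of $N$ frozen vertical seeds at position $a$, whose explored vertices belong to the cluster of $0$. We maintain the property that the unused stocks together form an isolated family.

To obtain a first stock, take a comb whose spine starts at $0$ and follows the third axis. Attach $N$ teeth at spacing $3L$, each taking one step along each of the axes $4,\dots,L+4$. With positive probability, the edges of the comb are feasible and its vertices, apart from the ends of the teeth, have no other feasible edges. Condition on this event. Since $\kappa\ge3$, the teeth provide an isolated stock at $0$.

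As long as some site $a$ has an unused stock, perform a \emph{trial} at $a$: grow the stock for $n$ generations. Abort the trial at the first shortcut, as soon as a bush exceeds size $d^{1/3}$, or upon discovering $M$ vertices. The trial \emph{succeeds} if it is not aborted and produces $N$ vertical seeds of generation $n$ at each neighbour of $a$. In that case, give these as stocks to the neighbours that never had one. All other buds of the trial are abandoned.

We check that isolation persists. If $x$ is a new vertex and $y$ is the tip of a seed in another unused stock, then $\Delta(x,y)\ge2r$. So $\|x-y\|\le r+1$ would be a shortcut. As we stop at the first shortcut, no new vertex comes within distance $r$ of $y$. If the trial succeeds and $x$ is the tip of a seed in a new stock, then $\Delta(x,y)\ge4r$ for every discovered $y$ off that seed. Hence $\|x-y\|>2r$, as required.

The vertices discovered by a trial project to within distance $M$ of its site, and each site has at most one trial. So a trial can approach only polynomially many old vertices. For $r$ large depending on $K$, Lemmas~\ref{lem:tail}, \ref{lem:shortcut} and~\ref{lem:coupling} show that every trial succeeds with conditional probability $1-o(1)$, uniformly in the past. The successful sites therefore dominate the cluster of the origin in supercritical site percolation on $\bbL^2$. If there are infinitely many of them, the open cluster of $0$ is infinite.
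\end{proof}

\section{An explicit bound---proof of Theorem~\ref{th:explicit}}
Let $d\ge6$ and $t=1.4/D$. It suffices to find, with positive probability, an infinite feasible path from $0$ whose vertices have at most $10$ feasible edges each.

Let $p_n$ be the return probabilities of simple random walk on $\bbL^d$, and $g$ its Green function. Set
\[B_d=\sum_xg(0,x)^2=\sum_{n\ge0}(n+1)p_n=\int_0^\infty ue^{-u}I_0(u/d)^d\,\mathrm du,\]
where $I_0$ is the modified Bessel function. Our only numerical input is $B_6<1.55$. The value of this integral is $1.514\ldots$; see \cite[Appendix~B]{HaS92} for the evaluation of such integrals with error bounds.

We have $p_2=1/D$ and $p_{2n}=\bbE[(d^{-1}\sum_{i\le d}\cos\phi_i)^{2n}]$ for independent uniform angles $\phi_i$. By Jensen's inequality, $p_{2n}$ is non-increasing in $d$. Hence
\begin{equation}\label{eq:bubble}
B_d\le1.3+3/D\qquad\text{for }d\ge6.
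\end{equation}

We construct sets $X_n$ of \emph{inspected} and $A_n$ of \emph{active} vertices, starting from $X_0=\varnothing$ and $A_0=\{0\}$. All other vertices are \emph{fresh}. Each active vertex except $0$ has a feasible \emph{activating edge} from $X_n$. Every other edge $e$ with an endpoint outside $X_n$ carries a variable $Y_e\ge\ind_{U_e\le t}$. The history $\cF_n$ will satisfy the following.

\begin{itemize}
\item[$(*)$] Given $\cF_n$, the $Y_e$ are independent Bernoulli variables with parameters at most $2t$. If $e$ has no endpoint in $X_n$, then $Y_e=\ind_{U_e\le t}$ and its parameter is $t$.
\end{itemize}

\begin{algo}
While $A_n\ne\varnothing$, choose $v\in A_n$, move it to the inspected set, and do the following.
\begin{enumerate}[label=Step \arabic*,leftmargin=*]
\item Let $T$ be the sum of the $Y_e$ over the non-activating edges at $v$. Using extra randomness, \emph{reject} $v$ with probability $\min(1,2^{T-10})$, and otherwise \emph{accept} it. Reveal only the decision.
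\item If $v$ is accepted, reveal $Y_{vw}$ for each fresh neighbour $w$, and activate $w$ if $Y_{vw}=1$.
\item Replace the unrevealed variables $Y_{vw}$ with $w\notin X_n$ by larger ones which are independent Bernoulli$(2t)$ given what has been revealed.
\end{enumerate}
\end{algo}

Let us justify Step 3. Increasing $T$ by one at most doubles the probability of either decision. So, given the outcome and all the other variables, an unrevealed $Y_{vw}$ equals $1$ with odds at most $2t/(1-t)$, hence with probability at most $2t$. The replacements can thus be made one at a time with extra randomness, and $(*)$ is preserved. An accepted vertex has $T\le9$, so it has at most $10$ feasible edges. It remains to show that the algorithm runs forever with positive probability.

For a fresh neighbour $w$ of $v$, let $E_w$ be the event that $w$ is activated. By $(*)$,
\[\bbP(E_w\mid\cF_n)\ge t(1-\varepsilon),\qquad\text{where }\varepsilon=2^{-9}(1+2t)^D\le2^{-9}e^{2.8}<0.033.\]
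Put $\zeta_w=\ind_{E_w}/\bbP(E_w\mid\cF_n)$. For an active neighbour $w$, put $\zeta_w=1$. Acceptance is decreasing in the $Y_e$, so $\bbP(E_w\cap E_{w'}\mid\cF_n)\le t\,\bbP(E_w\mid\cF_n)$ for $w\ne w'$. Consequently, given $\cF_n$,
\begin{equation}\label{eq:cov}
\bbE\zeta_w=1,\qquad\operatorname{Var}\zeta_w\le\frac D{1.35}-1,\qquad\operatorname{Cov}(\zeta_w,\zeta_{w'})\le\frac\varepsilon{1-\varepsilon}\le0.035.
\end{equation}

Let $g_n$ be the Green function of the walk killed on $X_n$, and let $h_n(x)$ be the probability that the walk from $x$ never visits $X_n$. Define masses $\nu_n$ by $\nu_0=\delta_0$ and
\[u_n=\sum_a\nu_n(a)g_n(a,\cdot),\qquad\nu_{n+1}=\nu_n-\nu_n(v)\delta_v+\frac{u_n(v)}D\sum_w\zeta_w\delta_w.\]
Here and below, $w$ ranges over the neighbours of $v$ outside $X_n$. The mass $\nu_n$ is nonnegative and supported on $A_n$. Set $M_n=\sum_a\nu_n(a)h_n(a)$. Decomposing the walk at its last visit to $v$ gives
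\begin{align*}
u_{n+1}(x)&=u_n(x)+\frac{u_n(v)}D\sum_w(\zeta_w-1)g_{n+1}(w,x)\qquad\text{for }x\ne v,\\
M_{n+1}&=M_n+\frac{u_n(v)}D\sum_w(\zeta_w-1)h_{n+1}(w),
\end{align*}
while $u_{n+1}(v)=0$. In particular, $M_n$ is a martingale and $|M_{n+1}-M_n|\le Du_n(v)$.

For $n\ge1$ there are at most $D-1$ vertices $w$. Moreover, $0\le g_{n+1}\le g$ and
\[\Big\|\frac1D\sum_wg(w,\cdot)\Big\|_2^2\le\|g(v,\cdot)-\delta_v\|_2^2\le B_d-1\le0.55.\]
By \eqref{eq:bubble} and \eqref{eq:cov}, the conditional mean of $\|D^{-1}\sum_w(\zeta_w-1)g_{n+1}(w,\cdot)\|_2^2$ is at most
\[\frac{1.3}{1.35}\Big(1-\frac1D\Big)\Big(1-\frac{1.35}D\Big)\Big(1+\frac{2.31}D\Big)+0.035\cdot0.55\le0.963+0.02<0.99.\]
Therefore, for $n\ge1$,
\[\bbE\big[\|u_{n+1}\|_2^2\mid\cF_n\big]\le\|u_n\|_2^2-0.01\,u_n(v)^2.\]
As $\|u_1\|_2$ is bounded, the sum of $u_n(v)^2$ over all steps has finite mean. Thus $M_n$ is bounded in $L^2$, and $\bbE M_\infty=M_0=1$. If the algorithm stops, there is no active vertex and $M_\infty=0$. So it runs forever with positive probability.\qed

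\section{Monotonicity---proof of Theorem~\ref{th:monotone}}
Theorem~\ref{th:expansion} with $N=2$ gives, uniformly in $\kappa$,
\[\tc^\kappa(d)-\tc^\kappa(d+1)=\frac{\lambda_\kappa}{2d(d+1)}+O(d^{-3}),\]
which is positive for large $d$. Together with \eqref{eq:lambda}, it also gives $\tc^{\kappa+1}(d)<\tc^\kappa(d)$ for $3\le\kappa<60$ and large $d$. For $\kappa\ge2d$ the two critical times are equal. In the remaining case, Theorem~\ref{th:explicit} gives $\tc^\kappa(d)<1.5/D$, and the next lemma completes the proof.

\begin{lem}
If $60\le\kappa<2d$ and $t\le1.5/D$, then $\theta^{\kappa+1}(t)\ge\theta^\kappa(t)$.
\end{lem}
\begin{proof}
Run the process in a finite box, with constraint $\kappa+\eta_v$ at $v$, where the $\eta_v$ are i.i.d.\ Bernoulli$(p)$. We keep calling a vertex heavy if it has more than $\kappa$ feasible edges. Let $\mathcal A$ be the event that $0$ is joined to distance $n$ at time $t$. It is enough to show that $\bbP(\mathcal A)$ is non-decreasing in $p$. Indeed, we may then let the box grow, since the sets $\Gamma(y)$ are finite, and finally let $n\to\infty$.

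Let $\mathcal G_v$ be the event that $\mathcal A$ holds with $\eta_v=1$ but not with $\eta_v=0$. Let $\mathcal L_v$ be the event that it holds with $\eta_v=0$ but not with $\eta_v=1$. Then
\[\frac{\mathrm d}{\mathrm dp}\bbP(\mathcal A)=\sum_v\big(\bbP(\mathcal G_v)-\bbP(\mathcal L_v)\big).\]
Let $\mathcal E_w$ be the event that $w$ has exactly $\kappa+1$ feasible edges, all leading to light vertices, and that with $\eta_w=1$ one of them is pivotal for $\mathcal A$. This event is invariant under permuting the clocks of these edges. If a pivotal one has the largest clock, then $\mathcal G_w$ occurs. Hence
\begin{equation}\label{eq:gain}
\bbP(\mathcal G_w)\ge\bbP(\mathcal E_w)/(\kappa+1).
\end{equation}

Suppose that $\mathcal L_v$ occurs, and let $O_0,O_1$ be the sets of open edges for $\eta_v=0,1$. Then $v$ is heavy, and these sets differ only on edges meeting its heavy component $H$. We have $h=|H|\ge2$, since otherwise $O_0\subset O_1$. Add a minimal subset of $O_0\setminus O_1$ to $O_1$ so that the resulting set $O$ satisfies $\mathcal A$. Let $f$ be an added edge, so $f$ is pivotal in $O$. Let $\gamma\subset O$ be a self-avoiding path realising $\mathcal A$. As $f$ is feasible but not in $O_1$, one of its endpoints $w$ has at least $\kappa$ edges in $O_1$. This endpoint lies in $H$.

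Among the feasible edges meeting $H$, keep those of $\gamma$, and enough edges of $O_1$ at $w$ to leave exactly $\kappa+1$ edges there. Let $R$ be the set of the others, and make them infeasible. The vertices of $H\setminus\{w\}$ now have at most $3$ feasible edges, and the states of edges not meeting $H$ are unchanged. With $\eta_w=1$, the new open set contains $\gamma$ and is contained in $O$. So $f$ is still pivotal, and $\mathcal E_w$ occurs. Moreover,
\[|R|\ge(\kappa-2)(h-1)/2.\]

For fixed $R$, undoing this modification multiplies probabilities by $\tau^{|R|}$, where $\tau=t/(1-t)\le2/D$. We have
\[\tau^{|R|}\le2^{-(\kappa-2)(h-1)/2}(2\tau)^{|R|}.\]
Given $w$, $h$ and the modified configuration, we sum $(2\tau)^{|R|}$ over the possible triples $(H,R,v)$. Describe $H$ by a spanning tree rooted at $w$, whose shape can be chosen in at most $4^{h-1}$ ways. Each tree edge is either one of at most $\kappa+1$ kept edges at the parent, or belongs to $R$. It therefore contributes at most $\kappa+1+2\tau D\le\kappa+5$. The other edges of $R$ contribute at most $(1+2\tau)^{Dh}\le e^{4h}$, and there are $h$ choices of $v$. Altogether,
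\[\sum_v\bbP(\mathcal L_v)\le\sum_{h\ge2}he^{4h}\Big(4(\kappa+5)2^{-(\kappa-2)/2}\Big)^{h-1}\sum_w\bbP(\mathcal E_w).\]
At $\kappa=60$ the series is less than $0.003$, and its product with $\kappa+1$ is decreasing for $\kappa\ge60$. So it is less than $1/(\kappa+1)$, and \eqref{eq:gain} shows that the derivative is nonnegative.
\end{proof}

\section{Open problems}
The proof of Theorem~\ref{th:expansion} gives no useful value for the dimension from which it applies. In particular, we do not settle in low dimensions the conjecture of \cite{HL} that $\tc^3(d)<1$ for all $d\ge3$. Nor do we prove monotonicity in $d$, or in $\kappa<60$, below $d_0$. Two further questions concern high dimensions.

\begin{ques}
Is $\tc^{\kappa+1}(d)<\tc^\kappa(d)$ for all $3\le\kappa<2d$ when $d$ is large?
\end{ques}

\begin{ques}
How fast does $a_j(\kappa)$ grow with $j$? Does the series in Theorem~\ref{th:expansion} diverge?
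\end{ques}

\appendix
\section{The Poisson tree}\label{app}
The recursive description and the spectral approach used here are due to R\'ath, Sz\H oke and Warnke \cite{RSW}. We give a direct argument because we need uniformity and monotonicity in $\kappa$. Let $s\in[1/2,3/2]$. We omit the index $\kappa$ when possible, and $\asymp$ denotes equality up to absolute constant factors.

\begin{proof}[Proof of \eqref{eq:lambda}]
Since $\Lambda(u)\le u$, on $[0,3/2]$ we have
\[1/2\le(1+u)e^{-u}\le Q(u)\le\Lambda'(u)\le1.\]
The function $\rho$ is continuous. Its normalised positive eigenfunction $\psi$ extends to $[0,3/2]$ by the eigenvalue equation, and $\psi\asymp1$. Use this extension as a test function on $[0,s']$, where $s'>s$. With $y=\int_s^{s'}\psi^2$, we get
\begin{equation}\label{eq:rho}
\rho(s')\ge\rho(s)\frac{1+2y}{1+y}\ge\rho(s)+c(s'-s).
\end{equation}
Furthermore $\rho(1)\le1$, and the constant test function gives
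\[\rho(1.4)\ge\frac2{1.4}\int_0^{1.4}u(1+u)e^{-u}\,\mathrm du=\frac{3-9.16\,e^{-1.4}}{0.7}>1.05.\]
So $\lambda_\kappa$ is well defined and belongs to $[1,1.4)$.

It remains to show that $Q_{\kappa+1}>Q_\kappa$ on $(0,3/2]$. Let $Z$ be Poisson of mean $3/2$, and put $\varepsilon=\bbP(Z\ge\kappa)$. Then $\varepsilon<0.2$ and $(\kappa-1)\varepsilon\le\bbE[(Z-1)\ind_{Z\ge3}]<1/2$. For $\Lambda=\Lambda_\kappa(u)$ we have $(1-\varepsilon)u\le\Lambda\le u$. Hence $u-\Lambda\le0.3$ and $(u/\Lambda)^{\kappa-1}\le2$. Writing $\pi(x)=e^{-x}x^{\kappa-1}/(\kappa-1)!$, we obtain
\[Q_{\kappa+1}(u)\ge P_u(\kappa-1)=Q_\kappa(u)+\pi(\Lambda)-\int_\Lambda^u\pi(x)\,\mathrm dx\ge Q_\kappa(u)+0.4\,\pi(\Lambda).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
We compute the mean cluster size $\chi(s)$ in two ways.

Call the edge to a child \emph{available} if, when its clock rings, the child has fewer than $\kappa$ open edges in the process on its own subtree. The available edges below a vertex form a Poisson process, and in its own subtree the vertex accepts the first $\kappa$ of them. Their mean number up to time $u$ thus solves the equation defining $\Lambda$.

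Consider a path from the root with clocks $u_1,\dots,u_n$. It is open exactly when two conditions hold. Its $i$-th inner vertex must have at most $\kappa-2$ available side edges before $\max(u_i,u_{i+1})$, and its ends must have at most $\kappa-1$ before $u_1$ and $u_n$ respectively. The mean number of open paths of length $n$ is therefore
\[\int_{[0,s]^n}\Lambda'(u_1)\Lambda'(u_n)\prod_{i=1}^{n-1}Q(\max(u_i,u_{i+1}))\,\mathrm du_1\cdots\mathrm du_n\asymp\rho(s)^n.\]

On the other hand, the rounds started from buds are i.i.d. A round continues below a vertex only if the number $Z$ of its children is at least $\kappa$. As $\bbE[Z\ind_{Z\ge3}]<0.67$, the size of a round has a uniformly exponential tail. Each outcome of a round has probability proportional to $s^ae^{-sn}$, with $a$ and $n$ at most its size. So the mean number $\mu(s)$ of buds it creates is smooth, with each derivative bounded uniformly in $\kappa$. A round adds $\asymp1$ vertices to the cluster on average, so
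\[\sum_{n\ge0}\mu(s)^n\asymp\chi(s)\asymp\sum_{n\ge0}\rho(s)^n.\]
By \eqref{eq:rho}, it follows that $\mu(\lambda_\kappa)=1$ and $\mu'(\lambda_\kappa)\ge c$.

A round is bare with probability $b=se^{-s}$. From a bud, follow the rounds until either $L$ bare ones have produced a seed or one round is not bare. The first alternative has probability $b^L$. The mean number of unfrozen buds produced is
\[\beta=(1-b^L)\frac{\mu-b}{1-b}.\]
A bush is a Galton--Watson process of such sequences of rounds. At $s=\lambda_\kappa$ we have $\beta=1-b^L$. Hence $\beta\le1-c$ on a sufficiently short interval $I$, which gives the exponential tail. Finally $m_0=b^L/(1-\beta)$, that is,
\[\frac1{m_0}=1+\frac{b^{-L}-1}{1-b}(1-\mu).\]
Thus $m_0(\lambda_\kappa)=1$, and $m_0'\ge c$ on $I$ after shortening $I$ if necessary.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} M.~Aizenman and G.~Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. \textbf{63} (1991).
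\bibitem{AAL} C.~S. do Amaral, A.~P.~F. Atman and B.~N.~B. de Lima, \emph{On the monotonicity of the critical time in the Constrained-degree percolation model}, arXiv:2006.14533.
\bibitem{APSST} W.~S. Arcanjo, A.~S. Pereira, D.~C. dos Santos, R.~W.~C. Silva and M.~Ticse, \emph{Constrained-degree percolation on the hypercubic lattice: uniqueness and some of its consequences}, arXiv:2405.09343.
\bibitem{DW} J.~Ding and M.~Wirth, \emph{Percolation for level-sets of Gaussian free fields on metric graphs}, Ann. Probab. \textbf{48} (2020).
\bibitem{FG} M.~E. Fisher and D.~S. Gaunt, \emph{Ising model and self-avoiding walks on hypercubical lattices and ``high-density'' expansions}, Phys. Rev. \textbf{133} (1964).
\bibitem{Gri} D.~Griffeath, \emph{The binary contact path process}, Ann. Probab. \textbf{11} (1983).
\bibitem{HaS92} T.~Hara and G.~Slade, \emph{The lace expansion for self-avoiding walk in five or more dimensions}, Rev. Math. Phys. \textbf{4} (1992).
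\bibitem{HaS} T.~Hara and G.~Slade, \emph{The self-avoiding-walk and percolation critical points in high dimensions}, Combin. Probab. Comput. \textbf{4} (1995).
\bibitem{HL} I.~Hartarsky and B.~N.~B. de Lima, \emph{Weakly constrained-degree percolation on the hypercubic lattice}, arXiv:2010.08955.
\bibitem{HS} I.~Hartarsky and R.~W.~C. Silva, \emph{Sharpness of the phase transition for constrained-degree percolation}, arXiv:2509.16162.
\bibitem{HoS} R.~van der Hofstad and G.~Slade, \emph{Asymptotic expansions in $n^{-1}$ for percolation critical values on the $n$-cube and $\bbZ^n$}, arXiv:math/0401073.
\bibitem{LSSST} B.~N.~B. de Lima, R.~Sanchis, D.~C. dos Santos, V.~Sidoravicius and R.~Teodoro, \emph{The Constrained-degree percolation model}, arXiv:2003.12813.
\bibitem{Pen} M.~D. Penrose, \emph{On the spread-out limit for bond and continuum percolation}, Ann. Appl. Probab. \textbf{3} (1993).
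\bibitem{RSW} B.~R\'ath, M.~Sz\H oke and L.~Warnke, \emph{Local limit of the random degree constrained process}, arXiv:2409.11747.
\bibitem{SSS} R.~Sanchis, D.~C. dos Santos and R.~W.~C. Silva, \emph{Constrained-degree percolation in random environment}, arXiv:2011.02060.
\bibitem{SS} D.~C. dos Santos and R.~W.~C. Silva, \emph{Exponential decay for Constrained-degree percolation}, arXiv:2111.05233.
\end{thebibliography}
\end{document}
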